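\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[The optimal constant for CAZAC ambiguity functions]
{The optimal constant for ambiguity functions of CAZAC sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For every prime power $q=p^r$ with $r\geq 3$, we construct a constant
amplitude zero autocorrelation (CAZAC) sequence $u$ of length $N=q-1$
whose discrete periodic ambiguity function satisfies
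$|A_N(u)|<1/\sqrt{N}+10/N^{5/6}$ away from the origin. Every CAZAC
sequence has a sidelobe of size at least $1/\sqrt{N-1}$, so the leading
constant $1$ is best possible. Benedetto, Benedetto, and Woodworth
obtained the constant $2$, using Bj\"orck sequences of prime length.
When $N$ is a Mersenne prime, our bound is $1/\sqrt{N}+2/N$.
The sequences are obtained by moving the $p$ phases of an $m$-sequence
until the autocorrelation vanishes exactly. This is possible because
the involutions $a\mapsto 2-a$ and $a\mapsto 1/a$ arrange
$\FF_p\smallsetminus\{1\}$ in a single path, along which the linearized
equations can be solved.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Purpose}
\label{sec:purp}

Throughout, $N\geq 2$ is an integer, and a sequence of length $N$ is a
function $u:\ZZ/N\ZZ\to\CC$.

\begin{defn}
\label{def:amb}
The \emph{ambiguity function} of a sequence $u$ of length $N$ is
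$$
A_N(u)[m,n]=\frac1N\sum_{k=0}^{N-1}u[m+k]\overline{u[k]}e^{-2\pi ikn/N},
\qquad m,n\in\ZZ/N\ZZ,
$$
and its \emph{peak sidelobe} is
$$
M(u)=\max_{(m,n)\neq(0,0)}|A_N(u)[m,n]|.
$$
\end{defn}

\begin{defn}
\label{def:cazac}
We call $u$ a \emph{CAZAC sequence} if it has constant amplitude,
$|u[k]|=1$ for all $k$, and zero autocorrelation, $A_N(u)[m,0]=0$ for
all $m\neq 0$.
\end{defn}

Let $u$ be a CAZAC sequence and let $m\neq0$. Parseval's identity gives
$\sum_n|A_N(u)[m,n]|^2=1$, and the term with $n=0$ vanishes. Hence
\begin{equation}
\label{eq:lower}
M(u)\geq\frac{1}{\sqrt{N-1}}.
\end{equation}
In the other direction, Benedetto, Benedetto, and Woodworth
\cite[Theorem~3.8]{BBW} proved that the Bj\"orck sequence $u$ of odd
prime length $N$ satisfies
\begin{equation}
\label{eq:BBW}
M(u)<\frac{2}{\sqrt N}+
\begin{cases}
4/N & \text{if } N\equiv1\pmod 4,\\
4/N^{3/2} & \text{if } N\equiv 3\pmod 4.
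\end{cases}
\end{equation}
This determines the best order of magnitude, but it leaves a factor of
$2$ between the two bounds. As far as we know, no smaller constant has
been obtained for any infinite family of CAZAC sequences.

Our purpose is to remove this factor. For every prime power $q=p^r$ with
$r\geq3$, we construct a CAZAC sequence $u_q$ of length $N=q-1$ such that
\begin{equation}
\label{eq:basic}
M(u_q)<\frac1{\sqrt N}+\frac{\min\{4p,\,3r\sqrt p\}}{N}
<\frac1{\sqrt N}+\frac{10}{N^{5/6}},
\end{equation}
see Theorem~\ref{thm:main}. Thus, the constant $1$ in \eqref{eq:lower}
is the true one. In fact, \emph{every} value of $A_N(u_q)$ off the two
axes has modulus $(1+o(1))/\sqrt N$.

\begin{rem}
\label{rem:scope}
The lengths in \eqref{eq:basic} are not those in \eqref{eq:BBW}. There
is one of them in $[X-X^{0.85},X]$ for every large $X$, see
Corollary~\ref{cor:const}, but the only primes among them are the
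Mersenne primes $N\geq7$. For those primes we obtain
$M(u_q)<1/\sqrt N+2/N$. We do not settle whether the constant $1$ can
be reached for all large lengths, or for all large prime lengths; see
Section~\ref{sec:examples}.
\end{rem}

\begin{rem}
\label{rem:elementary}
The error term $4p/N$, which already gives the optimal constant, uses
nothing deeper than the modulus of a Gauss sum. The Riemann hypothesis
for curves enters only in the error term $3r\sqrt p/N$. The sequence
$u_q$ takes at most $p$ values, and these can be computed by an
iteration whose error is at least halved at each step.
\end{rem}

\subsection{Background}
\label{sec:back}

CAZAC sequences are also known as perfect unimodular sequences, as
biunimodular sequences, and as the rows of circulant complex Hadamard
matrices. The classical examples have quadratic phases, and they satisfy
$M(u)=1$. Bj\"orck \cite{Bjorck} built examples of prime length from
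the Legendre symbol. The factor $2$ in \eqref{eq:BBW} comes from Weil's
bound for Kloosterman sums, and the computations in
\cite[Section~4]{BBW} indicate that it is really present for those
sequences. The CAZAC condition is a rigid one. Haagerup \cite{Haagerup}
showed that, up to scalars, only finitely many CAZAC sequences have a
given prime length. Benoist \cite{Benoist} has found new ones by
symplectic methods, which do not estimate the ambiguity function.

If zero autocorrelation is not required, then the constant $1$ is known.
Alltop's cubic sequence \cite{Alltop} of prime length $N\geq5$ has
$M(u)=1/\sqrt N$, but all of its nontrivial autocorrelations have this
same size. Closer to our work is the $m$-sequence
$k\mapsto\psi(g^k)$, where $\psi$ is a nontrivial additive character of
$\FF_q$ and $g$ generates $\FF_q^\times$. Its ambiguity function is given
by Gauss sums, and its peak sidelobe is $\sqrt{N+1}/N$, where $N=q-1$;
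see Ding, Feng, Feng, and Zhang \cite[Theorem~19]{DFFZ}. Its nontrivial
autocorrelations equal $-1/N$, so it is not a CAZAC sequence either.

The idea of making an $m$-sequence perfect by changing its phases is
also not new. Golomb \cite{Golomb} did so for binary $m$-sequences, and
B\"omer and Antweiler \cite{BA} gave three-phase constructions of the
same kind. Our sequences for $p=2$ are Golomb's, and we claim no novelty
for the sequences with $p=3$. For these two primes the phases have
closed forms, and what we add is the estimate of the ambiguity function.
For general $p$, the phases must solve a system of $p$ quadratic
equations in $p$ real unknowns, and the solution must stay close to the
original phases. Our main step is to prove that such a solution exists
for every $p$ and every $r\geq 3$. Passing from an approximate
configuration to a nearby exact one is a familiar device, used with
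computer assistance in individual cases in \cite{CKM,FI}. Here the
linearized system can be inverted by hand for all $p$ at once.

\subsection{Outline}
\label{sec:outline}

In Section~\ref{sec:trace} we construct the sequences $u_q$ and prove
that they are CAZAC sequences. Section~\ref{ssec:gauss} expresses their
ambiguity functions by means of Gauss sums, and
Section~\ref{ssec:main} contains the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:examples} gives examples and a table, and it discusses
the lengths that remain.

\section{Trace sequences and additive characters}
\label{sec:trace}

Fix a prime $p$ and an integer $r\geq3$, and put $q=p^r$ and $N=q-1$.
Let $g$ be a generator of $\FF_q^\times$, let $\Tr:\FF_q\to\FF_p$ be the
trace, and let $\zeta_p=e^{2\pi i/p}$. The \emph{trace sequence} of a
function $f:\FF_p\to\CC$ is the sequence of length $N$ given by
$$
k\mapsto f[\Tr(g^k)].
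$$
For $c:\FF_p\to\CC$, we write
$$
\widehat c\,[t]=\sum_{a\in\FF_p}c[a]\zeta_p^{at},\qquad
\|c\|_1=\sum_{a\in\FF_p}|c[a]|,\qquad
\|c\|_2^2=\sum_{a\in\FF_p}|c[a]|^2.
$$
We denote by $\delta_a$ the indicator function of $a\in\FF_p$, and by
$\one$ the constant function $1$. The $m$-sequence is the trace sequence
of $\widehat{\delta_1}$.

\begin{lem}
\label{lem:criterion}
Let $f:\FF_p\to\CC$ satisfy $|f[t]|=1$ for all $t$. Suppose that
\begin{equation}
\label{eq:crit1}
\Big|\sum_{t\in\FF_p}f[t]\Big|=\frac{p}{\sqrt q}
\end{equation}
and that
\begin{equation}
\label{eq:crit2}
\sum_{t\in\FF_p}f[\mu t]\overline{f[t]}=\frac pq
\qquad\text{for all }\mu\in\FF_p\smallsetminus\{0,1\}.
\end{equation}
Then the trace sequence $u$ of $f$ is a CAZAC sequence.
\end{lem}

\begin{proof}
Let $m\neq0$ and $\mu=g^m$, so that $\mu\neq0,1$. Adding and subtracting
the term $x=0$ gives
$$
NA_N(u)[m,0]=-1+\sum_{x\in\FF_q}f[\Tr(\mu x)]\overline{f[\Tr x]}.
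$$
If $\mu\notin\FF_p$, then the linear map $x\mapsto(\Tr(\mu x),\Tr x)$ is
onto $\FF_p^2$, because the trace form is nondegenerate. The sum is then
$qp^{-2}|\sum_tf[t]|^2=1$. If $\mu\in\FF_p$, then
$\Tr(\mu x)=\mu\Tr x$, and the sum is
$qp^{-1}\sum_tf[\mu t]\overline{f[t]}=1$.
\end{proof}

We shall satisfy \eqref{eq:crit2} by perturbing $\delta_1$. The next
lemma solves the linearized problem.

\begin{lem}
\label{lem:linear}
Let $p$ be odd. Let $\alpha:\FF_p\to\RR$ and
$\beta:\FF_p\smallsetminus\{0,1\}\to\RR$ satisfy $\alpha[-h]=\alpha[h]$
and $\beta[\mu^{-1}]=\beta[\mu]$. Then there is exactly one function
$d=L(\alpha,\beta):\FF_p\to\RR$ such that
\begin{equation}
\label{eq:linear}
\begin{aligned}
d[1+h]+d[1-h]&=\alpha[h] &&\text{for all } h\in\FF_p,\\
d[\mu]+d[\mu^{-1}]&=\beta[\mu]
&&\text{for all }\mu\in\FF_p\smallsetminus\{0,1\}.
\end{aligned}
\end{equation}
The map $L$ is linear, and it has the following properties.
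\begin{enumerate}
\item[a.] If $|\alpha|\leq s$ and $|\beta|\leq s$ everywhere, then
$\|L(\alpha,\beta)\|_2\leq p^{3/2}s/\sqrt3$.
\item[b.] $\|L(0,\one)\|_2\leq p^{3/2}/\sqrt{12}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nu=(p-1)/2$, and define elements of $\FF_p$ by
$$
x_j=1-j^{-1},\qquad y_j=1+j^{-1},\qquad 1\leq j\leq\nu.
$$
This lists each element of $\FF_p\smallsetminus\{1\}$ once. We have
$x_1=0$, $y_\nu=-1$, and $y_jx_{j+1}=1$ for $1\leq j<\nu$. Thus, the
sets $\{1+h,1-h\}$ with $h\neq0$ are the pairs $\{x_j,y_j\}$. The sets
$\{\mu,\mu^{-1}\}$ with $\mu\neq0,1$ are the pairs $\{y_j,x_{j+1}\}$,
together with $\{y_\nu\}$. By the symmetry of $\alpha$ and $\beta$, the
system \eqref{eq:linear} is therefore equivalent to
\begin{align*}
d[1]&=\alpha[0]/2, \\
d[y_\nu]&=\beta[-1]/2,\\
d[x_j]&=\alpha[j^{-1}]-d[y_j] &&(1\leq j\leq\nu),\\
d[y_j]&=\beta[y_j]-d[x_{j+1}] &&(1\leq j<\nu).
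\end{align*}
These equations determine $d[1]$, and they determine the other values of
$d$ one after another along the path
\begin{equation}
\label{eq:path}
y_\nu,\ x_\nu,\ y_{\nu-1},\ x_{\nu-1},\ \dots,\ y_1,\ x_1.
\end{equation}
This proves existence, uniqueness, and linearity.

(a). Number the points of \eqref{eq:path} by $l=0,1,\dots,p-2$. By
induction, $|d|\leq(l+\frac12)s$ at the point numbered $l$. Also,
$|d[1]|\leq s/2$. Hence
$$
\|d\|_2^2\leq s^2\sum_{l=0}^{p-1}\Big(l+\frac12\Big)^2
=\frac{p(4p^2-1)}{12}\,s^2\leq\frac{p^3s^2}{3}.
$$

(b). In this case the solution is $d[1]=0$ and
$d[y_j]=-d[x_j]=\nu-j+\frac12$. Hence
\[
\|d\|_2^2=2\sum_{l=0}^{\nu-1}\Big(l+\frac12\Big)^2
=\frac{\nu(4\nu^2-1)}{6}\leq\frac{p^3}{12}.
\qedhere
\]
\end{proof}

The hypothesis $r\geq3$ is what allows us to pass to the nonlinear
problem.

\begin{lem}
\label{lem:fixed}
There is exactly one function $d:\FF_p\to\RR$ with
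\begin{equation}
\label{eq:dbound}
\|d\|_2\leq\frac{2p^{3/2}}{5q}
\end{equation}
such that $c=\delta_1+d$ satisfies
\begin{align}
\sum_{a\in\FF_p}c[a]c[a+h]&=\delta_0[h]
&&\text{for all }h\in\FF_p,
\label{eq:add}\\
\sum_{a\in\FF_p}c[a]c[\mu a]&=\frac1q
&&\text{for all }\mu\in\FF_p\smallsetminus\{0,1\}.
\label{eq:mult}
\end{align}
\end{lem}

\begin{proof}
If $p=2$, then \eqref{eq:mult} is vacuous. The real solutions of
\eqref{eq:add} are $\pm\delta_0$ and $\pm\delta_1$, and so $d=0$.

Let $p$ be odd. For $d:\FF_p\to\RR$, $h\in\FF_p$, and
$\mu\in\FF_p\smallsetminus\{0,1\}$, set
$$
P(d)[h]=\sum_{a\in\FF_p}d[a]d[a+h],\qquad
Q(d)[\mu]=\sum_{a\in\FF_p}d[a]d[\mu a].
$$
Then $P(d)[-h]=P(d)[h]$ and $Q(d)[\mu^{-1}]=Q(d)[\mu]$. Substituting
$c=\delta_1+d$ turns \eqref{eq:add} and \eqref{eq:mult} into
$$
d[1+h]+d[1-h]=-P(d)[h],\qquad
d[\mu]+d[\mu^{-1}]=\frac1q-Q(d)[\mu].
$$
By Lemma~\ref{lem:linear}, these hold if and only if $d$ is a fixed
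point of
\begin{equation}
\label{eq:Phi}
\Phi(d)=\frac1qL(0,\one)-L\big(P(d),Q(d)\big).
\end{equation}

Both $a\mapsto a+h$ and $a\mapsto\mu a$ are permutations of $\FF_p$. By
the Cauchy--Schwarz inequality, all values of $P(d)-P(d')$ and of
$Q(d)-Q(d')$ therefore have modulus at most
$(\|d\|_2+\|d'\|_2)\|d-d'\|_2$. Lemma~\ref{lem:linear}(a) now gives
\begin{equation}
\label{eq:lip}
\|\Phi(d)-\Phi(d')\|_2\leq
\frac{p^{3/2}}{\sqrt3}\big(\|d\|_2+\|d'\|_2\big)\|d-d'\|_2.
\end{equation}

Let $\rho=2p^{3/2}/(5q)$, and suppose that $\|d\|_2\leq\rho$. Using
Lemma~\ref{lem:linear}(b), inequality \eqref{eq:lip} with $d'=0$, and
$q\geq p^3$, we find that
$$
\|\Phi(d)\|_2\leq\frac{p^{3/2}}{q}
\Big(\frac1{\sqrt{12}}+\frac{4}{25\sqrt3}\cdot\frac{p^3}{q}\Big)
\leq\frac{33}{50\sqrt3}\cdot\frac{p^{3/2}}{q}<\rho.
$$
Thus, $\Phi$ maps the closed ball of radius $\rho$ to itself. By
\eqref{eq:lip}, its Lipschitz constant on this ball is at most
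$$
\frac{2\rho\,p^{3/2}}{\sqrt3}=\frac{4}{5\sqrt3}\cdot\frac{p^3}{q}<\frac12.
$$
The lemma follows from the contraction mapping theorem.
\end{proof}

From now on, $c$ and $d$ denote the functions of Lemma~\ref{lem:fixed}.
Since $\|d\|_1\leq\sqrt p\,\|d\|_2$ and $c[0]=d[0]$, inequality
\eqref{eq:dbound} implies that
\begin{equation}
\label{eq:d1}
\|d\|_1\leq\frac{2p^2}{5q}\leq\frac{2}{5p}
\qquad\text{and}\qquad
p\,|c[0]|\leq\frac{2}{5\sqrt p}.
\end{equation}
It remains to arrange \eqref{eq:crit1}. We do this by changing the single
value $\widehat c\,[0]$, whose phase has no effect on \eqref{eq:crit2}.

\begin{defn}
\label{def:uq}
Let
$$
\sigma=\sqrt{1+\frac{p(p-2)}{q}}
\qquad\text{and}\qquad
w=\exp\Big(i\arccos\frac{1-p/q}{\sigma}\Big).
$$
Define $f_q:\FF_p\to\CC$ by $f_q[0]=w$ and $f_q[t]=\widehat c\,[t]$ for
$t\neq0$. We denote by $u_q$ the trace sequence of $f_q$.
\end{defn}

\begin{thm}
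\label{thm:cazac}
The sequence $u_q$ is a CAZAC sequence. Moreover, $f_q=\widehat\gamma$,
where
\begin{equation}
\label{eq:gamma}
\gamma=c+\varepsilon\one,\qquad
\varepsilon=\frac{w-1}{p},\qquad
|\varepsilon|\leq\frac1{\sqrt q},\qquad
|\gamma[0]|=\frac1{\sqrt q}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:add}, we have
$|\widehat c\,[t]|^2=\sum_h\zeta_p^{ht}\sum_ac[a+h]c[a]=1$ for all $t$.
Thus, $f_q$ is unimodular. The number $\widehat c\,[0]=1+\sum_ad[a]$ is
real, and it is positive by \eqref{eq:d1}. Hence $\widehat c\,[0]=1$, and
so $f_q=\widehat c+(w-1)\delta_0=\widehat\gamma$.

For $\mu\in\FF_p\smallsetminus\{0,1\}$, orthogonality and
\eqref{eq:mult} give
$$
\sum_{t\in\FF_p}f_q[\mu t]\overline{f_q[t]}
=\sum_{t\in\FF_p}\widehat c\,[\mu t]\overline{\widehat c\,[t]}
=p\sum_{a\in\FF_p}c[a]c[\mu a]=\frac pq,
$$
which is \eqref{eq:crit2}. Now let $S=\sum_{t\neq0}f_q[t]=pc[0]-1$. This
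is a negative real number, by \eqref{eq:d1}. On the other hand,
$$
S^2=\sum_{\mu\neq0}\sum_{t\neq0}f_q[\mu t]\overline{f_q[t]}
=(p-1)+(p-2)\Big(\frac pq-1\Big)=\sigma^2.
$$
Therefore $S=-\sigma$, and
$$
\Big|\sum_{t\in\FF_p}f_q[t]\Big|^2=|w-\sigma|^2
=1+\sigma^2-2\Big(1-\frac pq\Big)=\frac{p^2}{q},
$$
which is \eqref{eq:crit1}. By Lemma~\ref{lem:criterion}, $u_q$ is a
CAZAC sequence.

Since $\sum_tf_q[t]=p\gamma[0]$, we also have $|\gamma[0]|=1/\sqrt q$.
Finally, $|w-\sigma|^2=\sigma|w-1|^2+(\sigma-1)^2$ and $\sigma\geq1$, so
that $|w-1|\leq|w-\sigma|=p/\sqrt q$.
\end{proof}

\section{The main theorem}
\label{sec:theorem}

\subsection{Trace sequences and Gauss sums}
\label{ssec:gauss}

Fix nonzero $m,n\in\ZZ/N\ZZ$. Put $\mu=g^m$, and let $\chi$ be the
multiplicative character of $\FF_q$ given by $\chi(g^k)=e^{2\pi ikn/N}$
and $\chi(0)=0$. Then $\mu\neq0,1$, and $\chi$ is nontrivial. Let
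$\psi(x)=\zeta_p^{\Tr x}$. The Gauss sum
$$
G=\sum_{x\in\FF_q^\times}\overline{\chi(x)}\psi(x)
$$
has modulus $\sqrt q$; see \cite[Theorem~5.11]{LN}. For
$v,v':\FF_p\to\CC$, define
$$
B(v,v')=\sum_{a,b\in\FF_p}v[a]\overline{v'[b]}\chi(a\mu-b).
$$

The following lemma extends the standard computation for $m$-sequences,
cf.\ \cite{DFFZ}, to all trace sequences.

\begin{lem}
\label{lem:gauss}
Let $v:\FF_p\to\CC$, and let $U$ be the trace sequence of $\widehat v$.
\begin{enumerate}
\item[a.] $A_N(U)[m,n]=G\,B(v,v)/N$.
\item[b.] $|B(v,v)-\chi(\mu-1)|\leq2\|v-\delta_1\|_1+\|v-\delta_1\|_1^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). Since $\widehat v\,[\Tr x]=\sum_av[a]\psi(ax)$, we have
$$
NA_N(U)[m,n]=\sum_{a,b\in\FF_p}v[a]\overline{v[b]}
\sum_{x\in\FF_q^\times}\psi\big((a\mu-b)x\big)\overline{\chi(x)}.
$$
If $a\mu-b\neq0$, a change of variable shows that the inner sum is
$\chi(a\mu-b)G$. If $a\mu-b=0$, both of these quantities vanish.

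(b). The form $B$ is sesquilinear, it satisfies
$|B(v,v')|\leq\|v\|_1\|v'\|_1$, and $B(\delta_1,\delta_1)=\chi(\mu-1)$.
Write $v=\delta_1+(v-\delta_1)$ and expand.
\end{proof}

For the sharper error term we use the following consequence of the
Riemann hypothesis for curves over finite fields.

\begin{thm}[Katz {\cite[Theorem~1]{Katz}}]
\label{thm:katz}
Let $E$ be an extension of $\FF_p$ of degree $e\geq2$, let $\omega$ be a
nontrivial character of $E^\times$, and let $z\in E$ satisfy
$E=\FF_p(z)$. Then
$$
\Big|\sum_{t\in\FF_p}\omega(t-z)\Big|\leq(e-1)\sqrt p.
$$
\end{thm}

\begin{lem}
\label{lem:Bbound}
Let $p$ be odd, and let $\gamma$ be as in \eqref{eq:gamma}. Then
$$
\sqrt q\,\Big||B(\gamma,\gamma)|-1\Big|
<\min\Big\{\frac72\,p,\ \frac{34}{15}\,r\sqrt p\Big\}.
$$
\end{lem}

\begin{proof}
Put $\tau=p/\sqrt q$, so that $\tau\leq1/\sqrt3<3/5$. By \eqref{eq:d1}
and \eqref{eq:gamma},
$$
\|\gamma-\delta_1\|_1\leq\|d\|_1+p|\varepsilon|
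\leq\frac25\tau^2+\tau<\frac54\tau.
$$
Since $|\chi(\mu-1)|=1$, Lemma~\ref{lem:gauss}(b) gives
$$
\Big||B(\gamma,\gamma)|-1\Big|<\frac52\tau+\frac{25}{16}\tau^2<\frac72\tau.
$$
This is the first bound.

For the second, note that $p^2/\sqrt q\leq\sqrt p$ and
$\|d\|_1\leq2/15$. Thus, by \eqref{eq:d1} and Lemma~\ref{lem:gauss}(b),
\begin{equation}
\label{eq:Bcc}
\sqrt q\,|B(c,c)-\chi(\mu-1)|
\leq\frac25\sqrt p\,\Big(2+\frac2{15}\Big)<\sqrt p.
\end{equation}
Let $E=\FF_p(\mu)$. We distinguish three cases.

Suppose first that $\mu\in\FF_p$. Then $\Tr(\mu x)$ and $\Tr x$ vanish
for the same $x$. The functions $\widehat\gamma$ and $\widehat c$ are
unimodular and agree away from $0$, so
$$
\widehat\gamma\,[\Tr(\mu x)]\overline{\widehat\gamma\,[\Tr x]}
=\widehat c\,[\Tr(\mu x)]\overline{\widehat c\,[\Tr x]}
\qquad\text{for all }x\in\FF_q.
$$
By Lemma~\ref{lem:gauss}(a), we get $B(\gamma,\gamma)=B(c,c)$, and
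\eqref{eq:Bcc} gives the bound.

Suppose next that $\mu\notin\FF_p$ and that $\chi$ is trivial on
$E^\times$. Then $\chi(a\mu-b)=1$ unless $a=b=0$. Hence
$$
B(\gamma,\gamma)=|\widehat\gamma\,[0]|^2-|\gamma[0]|^2=1-\frac1q,
$$
and the bound holds again.

Suppose finally that $\mu\notin\FF_p$ and that $\chi$ is nontrivial on
$E^\times$. For nonzero $a,b\in\FF_p$, each of $a\mu$ and $b\mu^{-1}$
generates $E$. We apply Theorem~\ref{thm:katz} to the sums
$$
\sum_{t\in\FF_p}\chi(a\mu-t)=\chi(-1)\sum_{t\in\FF_p}\chi(t-a\mu),
\qquad
\sum_{t\in\FF_p}\chi(t\mu-b)=\chi(\mu)\sum_{t\in\FF_p}\chi(t-b\mu^{-1}),
$$
and find that both have modulus at most $(r-1)\sqrt p$. For $a=0$ or
$b=0$, we use the trivial bound $p$. By \eqref{eq:d1} and $p\geq3$, both
$|B(c,\one)|$ and $|B(\one,c)|$ are then at most
$$
(r-1)\sqrt p\,\|c\|_1+p\,|c[0]|
\leq\frac{17}{15}(r-1)\sqrt p+\frac2{15}\sqrt p
=\Big(\frac{17}{15}r-1\Big)\sqrt p.
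$$
In addition, $|B(\one,\one)|\leq p^2$. Since $\gamma=c+\varepsilon\one$
and $|\varepsilon|\leq1/\sqrt q$, it follows that
$$
\sqrt q\,|B(\gamma,\gamma)-B(c,c)|
\leq2\Big(\frac{17}{15}r-1\Big)\sqrt p+\frac{p^2}{\sqrt q}
\leq\Big(\frac{34}{15}r-1\Big)\sqrt p.
$$
Adding \eqref{eq:Bcc} completes the proof.
\end{proof}

\subsection{Main bound}
\label{ssec:main}

\begin{thm}
\label{thm:main}
Let $p$ be any prime, let $r\geq3$, and put $q=p^r$ and $N=q-1$. The
sequence $u_q$ of Definition~\ref{def:uq} is a CAZAC sequence of length
$N$. Its ambiguity function vanishes when exactly one of $m,n$ is zero,
and it satisfies
\begin{equation}
\label{eq:main}
\bigg||A_N(u_q)[m,n]|-\frac1{\sqrt N}\bigg|
<\frac{\min\{4p,\,3r\sqrt p\}}{N}<\frac{10}{N^{5/6}}
\end{equation}
for all $m,n\in\ZZ/N\ZZ\smallsetminus\{0\}$. If $p=2$, then moreover
\begin{equation}
\label{eq:binary}
M(u_q)\leq\frac1{\sqrt q}+\frac{2}{\sqrt{qN}}<\frac1{\sqrt N}+\frac2N.
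\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:cazac}, $u_q$ is a CAZAC sequence. Zero
autocorrelation gives $A_N(u_q)[m,0]=0$ for $m\neq0$, and constant
amplitude gives $A_N(u_q)[0,n]=0$ for $n\neq0$. Now let $m,n\neq0$. By
Theorem~\ref{thm:cazac} and Lemma~\ref{lem:gauss}(a),
\begin{equation}
\label{eq:AB}
N|A_N(u_q)[m,n]|=\sqrt q\,|B(\gamma,\gamma)|.
\end{equation}

If $p$ is odd, then $N\geq26$, and so $0<\sqrt q-\sqrt N<1/10$. By
\eqref{eq:AB} and Lemma~\ref{lem:Bbound},
$$
\Big|N|A_N(u_q)[m,n]|-\sqrt N\Big|
<\min\Big\{\frac72\,p,\ \frac{34}{15}\,r\sqrt p\Big\}+\frac1{10}
<\min\{4p,\,3r\sqrt p\}.
$$

If $p=2$, then $|\gamma[0]|^2=1/q$, and Parseval's identity gives
$|\gamma[1]|^2=N/q$. In $B(\gamma,\gamma)$, the term with $a=b=1$ has
modulus $N/q$, and the term with $a=b=0$ vanishes. The other two terms
have modulus $\sqrt N/q$. Thus, by \eqref{eq:AB},
$$
\bigg||A_N(u_q)[m,n]|-\frac1{\sqrt q}\bigg|\leq\frac{2}{\sqrt{qN}}<\frac2N.
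$$
This proves \eqref{eq:binary}. Since $0<1/\sqrt N-1/\sqrt q<1/N$, it also
proves the first inequality in \eqref{eq:main}.

For the second inequality, we show that
$\min\{4p,3r\sqrt p\}\leq9q^{1/6}$. If $p\leq5$, then
$4p\leq9\sqrt p\leq9q^{1/6}$. If $p\geq7$, then $p^{1/6}>4/3$, and hence
$$
9q^{1/6}\geq9\sqrt p\,\Big(\frac43\Big)^{r-3}
\geq9\sqrt p\,\Big(1+\frac{r-3}{3}\Big)=3r\sqrt p.
$$
Finally, $9q^{1/6}<10N^{1/6}$, because $q/N\leq8/7$.
\end{proof}

\begin{cor}
\label{cor:const}
Let $M_N$ be the infimum of $M(u)$ over all CAZAC sequences $u$ of
length $N$. Then
$$
\liminf_{N\to\infty}\sqrt N\,M_N=1.
$$
More precisely, for every sufficiently large $X$ there is an integer
$N\in[X-X^{0.85},X]$ such that $1<\sqrt N\,M_N<1+10N^{-1/3}$.
\end{cor}

\begin{proof}
The lower bound holds for all $N$, by \eqref{eq:lower}. Baker, Harman,
and Pintz \cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for
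all large $x$. Let $p$ be such a prime for $x=X^{1/3}$. Then $N=p^3-1$
satisfies $X-3x^{2.525}-1\leq N\leq X$, and $2.525/3<0.85$. Now apply
Theorem~\ref{thm:main} with $r=3$.
\end{proof}

\section{Examples, table, and other lengths}
\label{sec:examples}

For $p=2$, Definition~\ref{def:uq} gives $f_q[1]=-1$ and $f_q[0]=w$,
where $\re w=1-2/q$. For $p=3$, it gives
$$
f_q[\pm1]=e^{\pm i\theta},\qquad
\cos\theta=-\frac12\sqrt{1+\frac3q},\qquad
\re f_q[0]=\frac{1-3/q}{\sqrt{1+3/q}},
$$
with $0<\theta<\pi$. For any odd $p$, the function $d$ is the limit of
the iterates of \eqref{eq:Phi}, starting from $0$. The first iterate
vanishes at $1$ and takes the value $\pm(p-2j)/(2q)$ at $1\pm j^{-1}$,
for $1\leq j\leq(p-1)/2$.

At Mersenne primes, Theorem~\ref{thm:main} and \eqref{eq:BBW} apply to
the same length. Table~\ref{tab:mersenne} compares them with the lower
bound \eqref{eq:lower}. For $N=127$, the actual peak sidelobe of the
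Bj\"orck sequence is $0.171881$, according to \cite[Table~1]{BBW}.

\begin{table}[ht]
\begin{tabular}{|r|c|c|c|}
\hline
$N$ & $1/\sqrt{N-1}$ & first bound in \eqref{eq:binary}
& bound \eqref{eq:BBW}\\
\hline
31 & 0.182574 & 0.240277 & 0.382385\\ \hline
127 & 0.089087 & 0.104075 & 0.180266\\ \hline
8191 & 0.011050 & 0.011293 & 0.022104\\ \hline
131071 & 0.002762 & 0.002777 & 0.005524\\ \hline
\end{tabular}
\medskip
\caption{Bounds for the peak sidelobe at Mersenne prime lengths}
\label{tab:mersenne}
\end{table}

It remains open whether $\sqrt N\,M_N\to1$ as $N$ runs through all
integers, or through all primes. Our argument does not reach the lengths
$p-1$ and $p^2-1$, because the proof of Lemma~\ref{lem:fixed} needs
$p^3/q$ to be bounded. For general $N$, one would first need a
substitute for the $m$-sequence. The following conditional observation,
on which nothing above depends, suggests a candidate.

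\begin{rem}
\label{rem:dilog}
Radchenko and Wheeler \cite[Theorem~2]{RW} construct nowhere vanishing
functions $F^+$ and $F^-$ on $\ZZ/N\ZZ$ which agree away from $0$ and
satisfy
$$
\frac1{\sqrt N}\sum_{x\in\ZZ/N\ZZ}\langle x;y\rangle\frac{F^+(x)}{F^-(x+v)}
=\frac{F^+(y+v)}{F^-(y)F^-(v)}
\qquad\text{for }(y,v)\neq(0,0),
$$
where $\langle\,\cdot\,;\,\cdot\,\rangle$ is a nondegenerate
bicharacter. Suppose that there is such a pair with $|F^\pm(x)|=1$ for
$x\neq0$ and $|F^+(0)|=|F^-(0)|^{-1}\leq N^{-1/2}$. Such pairs are
expected to arise from those of \cite{RW} by Galois conjugation, cf.\
\cite{AFK}; we do not prove this. Put $u[0]=1$, and $u[x]=F^+(x)$ for
$x\neq0$. For $v\neq0$, replacing $F^+$ and $1/F^-$ by $u$ and
$\overline u$ changes two terms of the sum, each by at most $2$. Hence
$u$ is unimodular, $M(u)\leq1/\sqrt N+4/N$, and
$|A_N(u)[m,0]|\leq5/N$ for $m\neq0$. We do not know how to correct such
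a sequence so that its autocorrelation vanishes exactly.
\end{rem}

\end{document}
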